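# Wasserstein spaces over compact totally disconnected spaces are rigid: a short proof of generic rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Ströher, Titkos and Virosztek proved that, for each $p\ge1$, the $p$-Wasserstein space of a generic compact metric space is isometrically rigid and determines its base space. We give a short, elementary proof of a stronger statement: both conclusions hold for every compact totally disconnected metric space and every $p\ge 1$.

## 1. Introduction

Let $(X,d)$ be a nonempty complete separable metric space, let $1\le p<\infty$, and put $c=d^p$. For Borel probability measures $\mu,\nu$ with finite $p$-th moment, let
$$C(\mu,\nu)=\inf_\pi\int c\,d\pi ,$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. These measures, with the metric $C^{1/p}$, form the Wasserstein space $\mathcal W_p(X)$.

An *isometry* is a distance-preserving bijection. The space $\mathcal W_p(X)$ is *rigid* if each of its isometries is the push-forward $f_\#$ by an isometry $f$ of $X$. We write $\mathfrak M$ for the Gromov–Hausdorff space of compact metric spaces.

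### Known results

Rigidity can fail. It fails for $\mathcal W_2(\mathbb R^n)$ (Kloeckner [8]), and for $\mathcal W_p$ over $[0,1]$ with the metric $|x-y|^{1/p}$ (Gehér, Titkos and Virosztek [5, 6]). Among non-geodesic spaces, it is known in the following cases:

- $p=1$ and $X$ satisfies the strict triangle inequality [6, Theorem 4.6].
- $p\ge1$ and $X$ is a countable graph metric space (Kiss and Titkos [7]).
- $p>1$ and $X\subset\mathbb R$ is compact, provided that $X$ has empty interior or $p$ is not an even integer (Ströher [10]).

Answering a question from [2], Balogh, Ströher, Titkos and Virosztek [1, Theorems 1.1 and 1.2] proved that, for each fixed $p\ge1$, the following two properties hold for a residual set of $X\in\mathfrak M$.

- **(R$_p$)** $\mathcal W_p(X)$ is rigid.
- **(D$_p$)** For every complete separable $Y$, every isometry $\mathcal W_p(X)\to\mathcal W_p(Y)$ maps the Dirac masses onto the Dirac masses. In particular, $\mathcal W_p(X)$ determines $X$ up to isometry.

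As they note, the genericity of (R$_1$) also follows from [6] and a theorem of Rouyer [9].

Their proof first treats finite spaces with pairwise distinct distances. It uses multi-point ratio sets, Kantorovich potentials, an induction along a graph starting from the diametral pair, and a perturbation making the matrix $[d^p(x_i,x_j)]$ invertible. Two separate $G_\delta$ arguments then pass to generic spaces. These use limits of isometries of varying spaces, the Gromov–Hausdorff continuity of $X\mapsto \mathcal W_p(X)$, and Gromov's precompactness theorem. I know of no other proof for general $p$.

### What is new

**Theorem A.** *Let $X$ be a compact totally disconnected metric space, $Y$ a complete separable metric space, and $1\le p<\infty$. Then every isometry $\Phi:\mathcal W_p(X)\to\mathcal W_p(Y)$ equals $f_\#$ for some isometry $f:X\to Y$.*

**Corollary B.** *There is a dense $G_\delta$ subset of $\mathfrak M$ on which (R$_p$) and (D$_p$) hold for all $p\ge 1$ simultaneously.*

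Corollary B contains both main theorems of [1], with an explicit residual set that does not depend on $p$. Theorem A covers all finite metric spaces and all compatible metrics on the Cantor set. The example of $[0,1]$ above shows that total disconnectedness cannot simply be dropped.

The proof uses none of the machinery just listed. Like [1, 6, 7], it starts from the idea that two measures with a unique midpoint differ by the displacement of one atom. Our midpoint set is the set $B_{1/2}$ of [7], and the first assertion of Lemma 1 and Lemma 3 have analogues in those papers for special classes of spaces.

The new step is a connectedness argument. Any pair with a unique midpoint can be deformed, through such pairs, into a pair of Dirac masses. Over a totally disconnected space, the source and target of the displaced atom cannot change along a path of such pairs. This forces isometries to act linearly on these pairs (Lemma 2).

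### Standard facts

We use only the following textbook facts, all for compact metric spaces.

- **(F1)** Optimal couplings exist. The space $\mathcal W_p(X)$ is compact and carries the weak topology. The finitely supported measures with atoms in a given dense subset of $X$ are dense in it [11, Chapters 4 and 6].
- **(F2)** The map $x\mapsto\delta_x$ preserves distances, and so does $f_\#$ whenever $f$ does. This is immediate from the definition.
- **(F3)** A distance-preserving map of a compact metric space into itself is onto [3, Theorem 1.6.14].
- **(F4)** In a compact totally disconnected metric space, the clopen sets form a base [4, §6.2].

## 2. Three lemmas

In this section $p$ is fixed, and $X$ and $Y$ are compact.

Call $\xi$ a *midpoint* of the pair $(\mu,\nu)$ if
$$C(\mu,\xi)\le\tfrac12C(\mu,\nu)\qquad\text{and}\qquad C(\xi,\nu)\le\tfrac12C(\mu,\nu).$$
Call $(\mu,\nu)$ an *edge* if $\mu\ne\nu$ and the pair has at most one midpoint. This definition is purely metric, so isometries between $p$-Wasserstein spaces map edges to edges.

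**Lemma 1.** *Let $(\mu,\nu)$ be an edge in $\mathcal W_p(Y)$. Then there are points $a\ne b$, a number $t\in(0,1]$ and a probability measure $\eta$ such that*
$$\mu=(1-t)\eta+t\delta_a,\qquad \nu=(1-t)\eta+t\delta_b,\qquad C(\mu,\nu)=t\,c(a,b).\tag{1}$$
*Moreover, for every $s\in[t,1]$, the measures*
$$\mu_s=(1-s)\eta+s\delta_a,\qquad \nu_s=(1-s)\eta+s\delta_b$$
*form an edge.*

*Proof.* Let $\pi$ be an optimal coupling of $\mu$ and $\nu$. Let $h:Y\times Y\to[-1,1]$ be continuous with $\int hc\,d\pi=0$. Split $\pi$ into the two parts $\frac{1+h}2\pi$ and $\frac{1-h}2\pi$. Each has cost $\frac12C(\mu,\nu)$. Carrying out the first part of the transport, and leaving the other mass in place, takes $\mu$ to the probability measure $\xi_h$ given by
$$\int\varphi\,d\xi_h=\int\Big(\tfrac{1+h(x,y)}2\,\varphi(y)+\tfrac{1-h(x,y)}2\,\varphi(x)\Big)\,d\pi(x,y).$$
Carrying out the second part takes $\xi_h$ to $\nu$. So $\xi_h$ is a midpoint, and hence $\xi_h=\xi_0$.

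Fix a continuous $\varphi:Y\to\mathbb R$. By the identity $\xi_h=\xi_0$ and scaling, every continuous $h$ that is orthogonal to $c$ in $L^2(\pi)$ is also orthogonal to $\varphi(y)-\varphi(x)$. Since $\mu\neq\nu$, we have $c\neq0$ in $L^2(\pi)$, so we can choose $\lambda\in\mathbb R$ such that
$$h(x,y)=\varphi(y)-\varphi(x)-\lambda\,c(x,y)$$
is orthogonal to $c$. Then $h$ is orthogonal to itself, so it vanishes on $\operatorname{supp}\pi$.

As $\varphi$ was arbitrary, the signed measure $(\delta_y-\delta_x)/c(x,y)$ is the same for all off-diagonal points $(x,y)\in\operatorname{supp}\pi$. This signed measure determines $(x,y)$. Hence $\pi$ is concentrated on the diagonal and one further point $(a,b)$. This gives (1) with $t=\pi\{(a,b)\}$, which is positive because $\mu\ne\nu$. (If $t=1$, take any $\eta$.)

Now let $s\in[t,1]$. The injective map $H(\xi)=(1-\frac ts)\eta+\frac ts\,\xi$ sends $\mu_s$ to $\mu$ and $\nu_s$ to $\nu$. Leaving the common multiple of $\eta$ in place shows that
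$$C(H\xi,H\xi')\le\tfrac ts\,C(\xi,\xi')\qquad\text{and}\qquad \tfrac ts\,C(\mu_s,\nu_s)\le t\,c(a,b)=C(\mu,\nu).$$
So $H$ sends midpoints of $(\mu_s,\nu_s)$ to midpoints of $(\mu,\nu)$. Therefore $(\mu_s,\nu_s)$ has at most one midpoint. ∎

The equation $\nu-\mu=t(\delta_b-\delta_a)$ determines the triple $(t,a,b)$. We call $(a,b)$ the *type* of the edge.

The type depends continuously on the edge. Indeed, suppose that edges with triples $(t_n,a_n,b_n)$ converge to an edge with triple $(t,a,b)$. Any subsequential limit $(t',a',b')$ in the compact space $[0,1]\times Y\times Y$ satisfies $t'(\delta_{b'}-\delta_{a'})=t(\delta_b-\delta_a)\ne0$, and so equals $(t,a,b)$.

**Lemma 2.** *Let $X$ be totally disconnected and let $\Psi:\mathcal W_p(Y)\to\mathcal W_p(X)$ be an isometry. If $(\mu,\nu)$ is an edge in $\mathcal W_p(Y)$ with $\nu-\mu=t(\delta_b-\delta_a)$ and $t>0$, then*
$$\Psi\nu-\Psi\mu=t\,(\Psi\delta_b-\Psi\delta_a).$$

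*Proof.* By Lemma 1, the pairs $(\Psi\mu_s,\Psi\nu_s)$, $s\in[t,1]$, form a continuous path of edges in $\mathcal W_p(X)$. Their types form a continuous path in the totally disconnected space $X\times X$. So the type is a constant $(u,v)$. Applying (1) to these edges, and using that $\Psi$ preserves $C$, we get
$$\Psi\nu_s-\Psi\mu_s=\frac{C(\mu_s,\nu_s)}{c(u,v)}\,(\delta_v-\delta_u).$$
Now compare $s=t$ with $s=1$, using $C(\mu,\nu)=t\,C(\delta_a,\delta_b)$. ∎

It remains to find enough edges. We obtain them from closest pairs across a partition, which [1] uses to prove that its graph is connected.

**Lemma 3.** *Let $X=A\sqcup B$ with $A$ and $B$ nonempty and closed, and let $(a,b)$ minimize $c$ on $A\times B$. If $0<t\le\mu\{a\}$ and $\nu=\mu+t(\delta_b-\delta_a)$, then $(\mu,\nu)$ is an edge.*

*Proof.* Put $g=c(a,b)>0$. Any coupling of two probability measures $\sigma,\tau$ moves mass at least $\sigma(A)-\tau(A)$ from $A$ to $B$. Hence
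$$g\,\big(\sigma(A)-\tau(A)\big)\le C(\sigma,\tau).\tag{2}$$
If equality holds, an optimal coupling is concentrated on the union of $A\times B$ and the diagonal. In that case $\sigma\ge\tau$ on $A$ and $\sigma\le\tau$ on $B$, as measures.

Let $\xi$ be a midpoint of $(\mu,\nu)$. Applying (2) to $(\mu,\xi)$ and to $(\xi,\nu)$ gives
$$gt=g\big(\mu(A)-\nu(A)\big)\le C(\mu,\xi)+C(\xi,\nu)\le C(\mu,\nu)\le gt .$$
So equality holds in both applications of (2), and $C(\mu,\xi)=gt/2$. Thus $\mu\ge\xi\ge\nu$ on $A$ and $\mu\le\xi\le\nu$ on $B$. Since $\mu$ and $\nu$ agree off $\{a,b\}$, we have $\xi=\mu+r(\delta_b-\delta_a)$ for some $r$. Equality in (2) now reads $gr=C(\mu,\xi)=gt/2$. Hence $\xi=\frac12(\mu+\nu)$. ∎

## 3. Proof of Theorem A

The space $Y$ is complete and embeds isometrically in $\mathcal W_p(Y)$, which is isometric to the compact space $\mathcal W_p(X)$. So $Y$ is compact. If $X$ is a single point, then so is $Y$, and there is nothing to prove. Assume otherwise.

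Let $D$ be the set of points $a\in X$ that occur in Lemma 3 for some partition $X=A\sqcup B$ and some *partner* $b\in B$. By (F4), every nonempty open set contains a nonempty clopen set $A\neq X$. By compactness, $A$ contains a point of $D$. So $D$ is dense.

**Step 1: $\Phi$ maps Dirac masses to Dirac masses.** Let $a\in D$ have partner $b$. By Lemma 3, $(\delta_a,\delta_b)$ is an edge, and hence so is $(\Phi\delta_a,\Phi\delta_b)$. By Lemma 1,
$$\Phi\delta_b-\Phi\delta_a=t(\delta_v-\delta_u)$$
for some $u\ne v$ in $Y$ and some $t\in(0,1]$. Lemma 2 with $\Psi=\Phi^{-1}$ gives
$$\delta_b-\delta_a=t\,(\Phi^{-1}\delta_v-\Phi^{-1}\delta_u).$$
Evaluating at $\{b\}$ yields $1\le t$. So $t=1$ and $\Phi\delta_a=\delta_u$.

The set $D$ is dense, and the Dirac masses form a compact subset of $\mathcal W_p(Y)$. Hence there is a map $f:X\to Y$ with $\Phi\delta_x=\delta_{f(x)}$ for all $x\in X$. By (F2), $f$ preserves distances.

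**Step 2: $f$ is onto.** The map $\Theta=\Phi^{-1}\circ f_\#$ is a distance-preserving self-map of $\mathcal W_p(X)$. By (F3) it is onto. So $f_\#$ is onto, and every $\delta_y$ is concentrated on $f(X)$. (The same device is used for an example in [1, §4].) Thus $f$ is an isometry, and $\Theta$ is an isometry of $\mathcal W_p(X)$ that fixes every Dirac mass.

**Step 3: $\Theta$ is the identity.** Let $\mu$ be a probability measure with finite support contained in $D$. Let $a$ be an atom of $\mu$ with partner $b$. Put $t=\mu\{a\}$ and $\nu=\mu+t(\delta_b-\delta_a)$. By Lemma 3, $(\mu,\nu)$ is an edge. Lemma 2 with $\Psi=\Theta$ gives
$$\Theta\nu-\Theta\mu=t(\delta_b-\delta_a).$$
Evaluating at $\{a\}$ yields $(\Theta\mu)\{a\}\ge t=\mu\{a\}$. This holds for every atom of $\mu$, and both measures have total mass $1$, so $\Theta\mu=\mu$. Such measures are dense by (F1). Hence $\Theta$ is the identity, that is, $\Phi=f_\#$. ∎

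## 4. Proof of Corollary B

By Theorem A, every totally disconnected $X\in\mathfrak M$ satisfies (R$_p$) and (D$_p$) for all $p\geq 1$. Rouyer [9] showed that such spaces are generic. We include the short argument.

Let $U_n\subset\mathfrak M$ consist of the spaces that are finite disjoint unions of closed sets of diameter less than $1/n$. It contains all finite spaces, so it is dense.

To see that $U_n$ is open, let $X=X_1\sqcup\dots\sqcup X_k$ be such a partition. Choose $\varepsilon>0$ so that distinct pieces are more than $2\varepsilon$ apart and $\operatorname{diam}X_i+2\varepsilon<1/n$ for all $i$. If $d_{GH}(X,X')<\varepsilon$, place $X$ and $X'$ in a common metric space at Hausdorff distance less than $\varepsilon$. The closed sets $\{x'\in X':\operatorname{dist}(x',X_i)\le\varepsilon\}$ partition $X'$ and have diameter less than $1/n$. So $X'\in U_n$.

Since $\mathfrak M$ is complete, $\bigcap_nU_n$ is a dense $G_\delta$ set. In any of its members, a connected subset has diameter less than $1/n$ for every $n$. So all its members are totally disconnected. ∎

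**Remark.** The argument of [1] also shows that $\mathcal W_p(X)$ generically has no isometry other than the identity. This follows here too, for all $p$ at once. By [9, Theorem 2], distinct two-point subsets of a generic $X$ have distinct diameters, so an isometry of $X$ preserves every two-point subset. A generic $X$ also has at least three points, so the isometry fixes every point. Now apply Theorem A.
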